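# Uniqueness and multiplicity of monotone waves for bistable delayed equations with unimodal nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the monotone wavefronts of the bistable equation $u_t=u_{xx}+g(u(t,x),u(t-\tau,x))$ when $g(u,v)$ is unimodal in $v$. Trofimchuk and Volpert constructed such waves, and their computations suggested that the wave is unique and slows down as the delay grows. We show that the answer depends on the type of unimodality. For one type, both properties hold under a sign condition on $\partial g/\partial u$ which is satisfied by the standard models and cannot be omitted. For the other type, the speed determines the delay and the profile, but a single delay can carry three monotone wavefronts. For the Mackey–Glass type model with $f(f(\kappa))\ge\kappa$, we prove that the invasion wave is unique for every delay, whether it is monotone or not.

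## 1. Introduction and main results

This paper concerns travelling fronts of the equation
$$u_t(t,x)=u_{xx}(t,x)+g(u(t,x),u(t-\tau,x)),\qquad \tau\ge0. \tag{1}$$
We write $g_1,g_2$ for the partial derivatives of $g$ and assume bistability:

**(B)** $g$ is of class $C^{1,\gamma}$ near $[e_1,e_3]^2$. The zeros of $g(u,u)$ are $e_1<e_2<e_3$. At $(e_1,e_1)$ and $(e_3,e_3)$ we have $g_1<0$ and $g_1+g_2<0$.

A *wavefront* is a solution $u=\phi(x+ct)$ with $\phi(-\infty)=e_1$ and $\phi(+\infty)=e_3$. It is *monotone* if $\phi'\ge0$. Translates are always identified. With $h=c\tau$, the profile solves
$$\phi''(t)-c\phi'(t)+g(\phi(t),\phi(t-h))=0. \tag{2}$$

When $g_2\ge0$, existence and uniqueness follow from the comparison principle [7, 9, 10]. Without this monotonicity, waves were constructed by degree theory in [1, 11] and by continuation from $\tau=0$ in [12]. Following [12], we consider two types of unimodality on $[e_1,e_3]^2$ and an integral condition:

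**(U)** For some $\kappa\in(e_1,e_2)$, $g_2(u,v)$ has the sign of $v-\kappa$. Moreover, $g(u,e_1)<0$ for $u>e_1$.

**(U\*)** For some $\kappa\in(e_2,e_3)$, $g_2(u,v)$ has the sign of $\kappa-v$.

**(I)** $\mathfrak I:=\int_{e_1}^{e_3}g(u,u)\,du>0$.

The conditions (U) and (U\*) are weaker than their namesakes in [12]. That paper also assumes, as hypothesis (M), that monotone profiles satisfy $\phi'>0$. Under (U), its Theorem 1.3 asserts a continuous family of monotone wavefronts for all $\tau\ge0$. Under (U\*) and the strong sub-tangency condition $g_j(u,v)\ge g_j(e_3,e_3)$, its Theorem 1.4 continues the wave until the negative characteristic roots at $e_3$ merge.

Neither theorem excludes other monotone waves. Uniqueness and the decrease of the speed are suggested in [12] on the basis of a piecewise linear example, and uniqueness is still described as a difficult problem in [6]. We study these questions under a sign condition which holds for both biological models of [12]:

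**(D)** In case (U), $g_1\le0$ wherever $g\le0$ in $[e_1,e_3]^2$. In case (U\*), $g_1\le0$ wherever $g\ge0$ in $[e_1,e_3]^2$.

Thus $g^-=\min(g,0)$, respectively $g^+=\max(g,0)$, is non-increasing in $u$. As in [12], the substitution $e_1+e_3-\phi(-t)$ replaces $g$ by
$$\hat g(u,v)=-g(e_1+e_3-u,\;e_1+e_3-v)$$
and changes the signs of $c$ and $\mathfrak I$. It interchanges (U)+(D) with (U\*)+(D), since the last inequality in (U) follows from (D) and $g_1(e_1,e_1)<0$.

We treat $c,h\ge0$ as independent shooting parameters.

**Proposition 1.1.** *Assume (B) and either (U) or (U\*). For each $(c,h)\in\mathbb R_+^2$, equation (2) has exactly one non-constant solution $\psi$ which is non-decreasing near $-\infty$ and satisfies $\psi(-\infty)=e_1$. Let $(-\infty,T)$ be the maximal interval on which $\psi'>0$ and $\psi<e_3$. Then $M:=\psi(T)>e_2$. Divide $\mathbb R_+^2$ into*
$$\Omega_-=\{M<e_3\},\qquad \Sigma=\{M=e_3,\ \psi'(T)=0\},\qquad \Omega_+=\{M=e_3,\ \psi'(T)>0\}.$$

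*(i) If $T<\infty$ and $\psi'(T)=0$, then $\psi''(T)<0$.*

*(ii) The sets $\Omega_\pm$ are open in $\mathbb R_+^2$, and $\Omega_+$ contains a strip $\{c\ge\bar c\}$. Under (I), $(0,0)\in\Omega_-$.*

*(iii) A monotone wavefront with speed $c\ge0$ exists if and only if $T=\infty$ at $(c,c\tau)$. This point then lies in $\Sigma$, and the profile is $\psi$. Under (U), $T=\infty$ at every point of $\Sigma$.*

In particular, hypothesis (M) holds automatically. We call the restriction of $\psi$ to $(-\infty,T)$ the *arc*, and write $\theta(u)$ for its inverse function. The functions $p(u)=\psi'(\theta(u))$ and $v(u)=\psi(\theta(u)-h)$ satisfy
$$\tfrac12(p^2)'=cp-g(u,v(u)),\qquad p(e_1)=0. \tag{3}$$
Let $c_0$ be the speed of the classical wavefront for $\tau=0$ [3]. Our main results are the following.

**Theorem 1.2.** *Assume (B), (I), (U). For every $\tau\ge0$ there is a monotone wavefront with positive speed.*

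*If (D) also holds, then the speeds of all monotone wavefronts, for all delays, fill exactly the interval $(0,c_0]$. Each such speed $c$ occurs for exactly one delay $\tau=\mathcal T(c)$ and exactly one profile. The function $\mathcal T$ is continuous, $\mathcal T(c_0)=0$, and $c\,\mathcal T(c)$ has a finite positive limit as $c\to0$. If, in addition,*
$$\max_\Delta|g_2|<e\,\min_\Delta|g_1|,\qquad \Delta=\{e_1\le v\le\kappa,\ v\le u\le e_3\}, \tag{4}$$
*then $\mathcal T$ is strictly decreasing, so that the monotone wavefront is unique for every delay.*

**Theorem 1.3.** *Assume (B), (I), (U\*), (D). There is a continuous, strictly decreasing function $c(\tau)>0$, $\tau\ge0$, such that $\tau c(\tau)$ increases to a finite limit and the following hold.*

*(a) For each $\tau$ there is at most one monotone wavefront, among all real speeds. Its speed is $c(\tau)$.*

*(b) For $a,b<0$, the set $J(a,b)$ of delays for which $z^2-c(\tau)z+a+be^{-z\tau c(\tau)}$ has a negative zero is either $[0,\tau_*]$ with $\tau_*>0$, or $[0,\infty)$.*

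*(c) The set $\mathcal M$ of delays admitting a monotone wavefront is closed. With $a_*=g_1(e_3,e_3)$ and $b_*=g_2(e_3,e_3)$, we have $J(a,b)\subset\mathcal M\subset J(a_*,b_*)$ whenever $a,b<0$ satisfy*
$$g(u,v)\le a(u-e_3)+b(v-e_3),\qquad e_1\le v\le u\le e_3. \tag{5}$$

Inequality (5) always holds when $a$ and $b$ are the minima of $g_1$ and $g_2$ over this triangle. Under the ordinary sub-tangency condition, which is (5) with $(a,b)=(a_*,b_*)$, we obtain the sharp criterion $\mathcal M=J(a_*,b_*)$. Without sub-tangency, we have not determined whether $\mathcal M$ is always an interval.

Neither (4) nor (D) can be dropped from the uniqueness statements.

**Theorem 1.4.** *(a) There is a smooth $g(u,v)=-u+f(v)$ satisfying (B), (I), (U), (D) which has at least three monotone wavefronts with different speeds for $\tau=1/3$. For this $g$, no family of monotone wavefronts indexed by $\tau\ge0$ has a continuous speed $c(\tau)$.*

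*(b) There is a smooth $g$ satisfying all hypotheses of [12, Theorem 1.4] which has at least three monotone wavefronts with different speeds for some $\tau$.*

The example in (a) satisfies the hypotheses of [12, Theorem 1.3]. Hence the continuity in $\tau$ asserted there, and in [12, Theorem 2.2], fails in general. Theorem 1.2 confirms the existence assertion and shows that, under (D), the speed is the correct parameter of the family.

Section 2 contains the applications and the proof of Theorem 1.4. Proposition 1.1 is proved in Section 3. Sections 4 and 5 compare arcs with different parameters, and Section 6 completes the proofs. Phase plane comparison is classical [3] and was applied to quasi-monotone delay equations in [9]. The main task here is to carry it across the level $\kappa$, where the feedback changes sign.

## 2. Two biological models and two counterexamples

### 2.1. The Mackey–Glass type model

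Let $g(u,v)=-u+f(v)$, where $f:\mathbb R_+\to\mathbb R_+$ is of class $C^{1,\gamma}$ and has exactly three fixed points $0=e_1<e_2<e_3$. Assume that $0<f'(0)<1$ and that the only critical point of $f$ is a maximum $\kappa\in(e_2,e_3)$. Then (B), (U\*) and (D) hold.

If $\mathfrak I>0$, Theorem 1.3 applies. If $\mathfrak I<0$, Theorem 1.2 applies to $\hat g$. In that case the monotone wavefront is unique for every delay when $f'>-e$ on $[\kappa,e_3]$, but not in general, by Theorem 1.4(a).

For $\mathfrak I>0$ we can also treat the oscillating waves of [1], including those which do not converge to $e_3$.

**Theorem 2.1.** *Let $\mathfrak I>0$ and $f(f(\kappa))\ge\kappa$. For every $\tau>0$ there is exactly one pair $(c,\phi)$ with $c>0$ such that $\phi$ is a bounded, non-negative, non-constant solution of (2) with $h=c\tau$ and $\phi(-\infty)=0$. After first reaching $\kappa$, the profile stays in $[\kappa,f(\kappa)]$. The speed is continuous and strictly decreasing in $\tau$.*

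The existence part is due to [1]. The proof is given in Section 6.2.

### 2.2. The model of virus spreading

In the model of [2], $g(u,v)=u(1-u-f(v))$. Here $1-u=f(u)$ has three roots $0<e_1<e_2<e_3$, $f'(e_3)>-1$, and the only critical point of $f$ is a maximum $\kappa\in(e_1,e_2)$. Since $g_1=g/u-u$ and $g(u,e_1)=u(e_1-u)$, conditions (B), (U) and (D) hold.

Theorem 1.2 describes all monotone expansion waves ($\mathfrak I>0$). Theorem 1.3, applied to $\hat g$, shows that the monotone extinction wave ($\mathfrak I<0$) is unique whenever it exists.

### 2.3. Proof of Theorem 1.4(a)

As in [8, 12], we begin with an explicitly solvable discontinuous model. Put $e_1=0$, $e_3=10^{11}$ and
$$(\ell_1,\ell_2,\ell_3,\ell_4)=(1,\,e,\,10^3,\,10^4),\qquad (m_1,m_2,m_3)=(10^4,\,2\cdot10^8,\,10^{12}).$$
Define $f_*(u)=-\sum_{j\le3,\ \ell_j\le u}m_j$ for $u<\ell_4$, and $f_*(u)=e_3$ for $u\ge\ell_4$. Then $\int_0^{e_3}(f_*(u)-u)\,du>0$.

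Write $c=z-1/z$ with $z\ge1$, and set
$$K_z(t)=\frac{e^{zt}+z^2e^{-t/z}}{1+z^2}-1\quad(t\ge0),\qquad K_z(t)=0\quad(t\le0).$$
For $t>0$ we have $K_z''-cK_z'-K_z=1$ and $K_z(t)\ge t^2/2$. The increasing solution for $f_*$ is
$$\psi_*(t)=e^{zt}+\sum_{j=1}^3m_jK_z(t-t_j-h),\qquad t\le t_4+h,$$
where $\psi_*(t_j)=\ell_j$ and $t_1=0$. The function $q=z\psi_*'+\psi_*$ satisfies
$$R:=q(t_4+h)=(1+z^2)e^{z(t_4+h)}+\sum_{j=1}^3m_j\big(e^{z(t_4-t_j)}-1\big),$$
and afterwards $q'=z(q-e_3)$. Thus, if $R>e_3$, then $\psi_*$ reaches $e_3$ with $\psi_*'>0$ throughout. If $R<e_3$, then $\psi_*'$ changes sign below the level $e_3$.

We test two points of the ray $h=c/3$. In both cases $t_2=1/z\le h$.

*The point $(c,h)=(3/2,1/2)$, where $z=2$.* Since $K_2(0.45)>0.13$, we have $t_3<0.95$. Since $K_2(0.5)<0.17$, we have $\psi_*(1)=e^2+m_1K_2(0.5)<\ell_4$, so $t_4>1$. Hence $R>m_3(e^{0.1}-1)>e_3$.

*The point $(c,h)=(8/3,8/9)$, where $z=3$.* Since $K_3(1/3)<0.078$, we have $\psi_*(11/9)=e^{11/3}+m_1K_3(1/3)<\ell_3$. Also $m_2K_3(0.01)\ge\ell_4$. Hence $11/9<t_3<t_4<11/9+0.01$, and
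$$R<10e^{6.4}+(m_1+m_2)e^{3.72}+m_3(e^{0.03}-1)<4\cdot10^{10}<e_3.$$

Now choose smooth, uniformly bounded $f_n$ converging to $f_*$ locally uniformly on $\mathbb R_+\setminus\{\ell_1,\dots,\ell_4\}$. We take $f_n'<0$ on $[0,\kappa_n)$, $f_n'>0$ on $(\kappa_n,e_3]$, $f_n'(e_3)<1$, and exactly three fixed points $0<e_{2,n}<e_3$. For large $n$, $g=-u+f_n(v)$ satisfies (B), (I), (U), (D).

At either test point, normalize the solutions of Proposition 1.1 by $\psi_n(0)=1$. They are locally bounded in $C^2$. Any limit $\psi$ is non-decreasing and satisfies $\psi''\ge\psi$ until it reaches $\ell_4$, so it crosses each $\ell_j$ transversally. By the method of steps, it equals $\psi_*$ until after the end of the arc of $\psi_*$. Consequently, for large $n$,
$$(3/2,1/2)\in\Omega_+,\qquad (8/3,8/9)\in\Omega_-.$$
By Proposition 1.1 there are monotone wavefronts for $\tau=1/3$ with speeds in each of $(0,3/2)$, $(3/2,8/3)$ and $(8/3,\infty)$.

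Finally, a continuous speed $c(\tau)$ would satisfy $\mathcal T(c(\tau))=\tau$. It would then be injective and would map $[0,\infty)$ onto $(0,c_0]$. This would make $\mathcal T$ injective, which it is not. ∎

### 2.4. Proof of Theorem 1.4(b)

Let $e_1=0$, $e_3=1$, $\kappa=0.9$, $p_0(u)=u(1-u^2)$ and $g_0=-p_0p_0'$. Then $g_0$ is bistable, $g_0'<0$ on $[\kappa,1]$, and
$$g_0'(u)-g_0'(1)=3(1-u^2)(1+5u^2)\ge3(1-u),\qquad 0\le u\le1.$$
Choose a smooth $\Gamma$ such that $\Gamma'(v)$ has the sign of $\kappa-v$, with $\Gamma\ge\Gamma(1)$ and $\Gamma'\ge\Gamma'(1)$ on $[0,1]$. Set
$$g=g_0(u)+\varepsilon k(u,v),\qquad k(u,v)=\eta u(1-u)+e^{n(u-1)}\big(\Gamma(v)-\Gamma(u)\big).$$
Fix $n,\eta>0$. For small $\varepsilon>0$, conditions (B), (I), (U\*) hold, $g_1<0$ on $[\kappa,1]^2$, and $g_2\ge g_2(1,1)$. Since $k_1(1,v)\ge k_1(1,1)$, we also have
$$g_1(u,v)-g_1(1,1)\ge(3-O(\varepsilon))(1-u)\ge0.$$
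Thus all hypotheses of [12, Theorem 1.4] are met.

For $c=\varepsilon C$, equation (3) gives
$$\tfrac12\big(p^2-p_0^2\big)(u)=\varepsilon\int_0^u\big(Cp(s)-k(s,v(s))\big)\,ds.$$
At $u=M$ the left side is negative on $\Omega_-$, zero on $\Sigma$, and positive on $\Omega_+$. As $\varepsilon\to0$, the same identity gives $p\to p_0$ and $M\to1$. It also gives $v(u)\to v_0(u,h)$, where $\int_{v_0}^u ds/p_0(s)=h$. So for small $\varepsilon$ the point $(\varepsilon C,h)$ lies in $\Omega_\pm$ if $\pm(C/4-\Lambda(h))>0$, where
$$\Lambda(h)=\int_0^1k(s,v_0(s,h))\,ds.$$

The function $\Lambda$ is bounded and $\Lambda(0)=\eta/6>0$. Since $1-v_0(s,h)\sim e^{2h}(1-s)$ as $s\to1$,
$$n^2\big(\Lambda(h)-\eta/6\big)\to|\Gamma'(1)|\,(e^{2h}-1),\qquad n\to\infty.$$
Take $n$ large and then $\eta$ small, so that $0<\Lambda(1)<\sigma<\Lambda(2)/2$ for some $\sigma$. Take $h_3>2$ with $\sigma h_3>\Lambda(h_3)$.

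On the ray $c=4\varepsilon\sigma h$, the points $h=0,1,2,h_3$ lie in $\Omega_-,\Omega_+,\Omega_-,\Omega_+$ respectively. The ray therefore contains three points of $\Sigma$ with $h<h_3$. For small $\varepsilon$, the function $z^2-cz+a_*+b_*e^{-zh}$ is positive at $z=-3$ at these points, so it has a negative zero. By Lemma 5.3(a) below, which does not use (D), all three points give monotone wavefronts. ∎

## 3. Monotone solutions issuing from $e_1$

We modify $g$ away from $[e_1,e_3]^2$ so that it is bounded and Lipschitz. For a solution $\psi$ we write
$$\xi(t)=\psi(t-h),\qquad G(t)=g(\psi(t),\xi(t)).$$
When two solutions $\psi_1,\psi_2$ are compared, these and all related objects carry the same subscripts, and $Y=\psi_1-\psi_2$. Pairs $(c,h)$ are ordered componentwise.

Under either unimodality hypothesis,
$$g(u,v)<0\quad\text{for } e_1\le v\le u<e_2,\ u>e_1. \tag{6}$$
Indeed, $g(u,v)\le g(u,u)$ under (U\*), and $g(u,v)\le\max\{g(u,e_1),g(u,u)\}$ under (U). Under (U) we also have $g(u,v)<0$ for $u>e_1$, $v\le\kappa$, and $g(e_3,v)\le0$ for all $v\in[e_1,e_3]$.

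Call a non-constant solution *admissible* if it is non-decreasing near $-\infty$ with limit $e_1$. It exceeds $e_1$ there, by uniqueness for the initial value problem. By (6), it satisfies $\psi'>0$ and $\psi''>0$ until it reaches $e_2$.

**Lemma 3.1.** *Assume (B), (U\*). If $\psi_1,\psi_2$ are admissible and $(c_1,h_1)\ge(c_2,h_2)$, then $p_1\ge p_2$ near $e_1$.*

*Proof.* Choose $u_0>e_1$ such that $g_2\ge0$ and $g_1+g_2<0$ on $[e_1,u_0]^2$. Let $\psi_1(0)=\psi_2(0)=u\le u_0$. For $t\le0$,
$$Y''-c_2Y'+a(t)Y+b(t)Y(t-h_2)\ge0$$
with $b\ge0$ and $a+b<0$. So $Y$ has no positive maximum on $(-\infty,0]$. As $Y(-\infty)=Y(0)=0$, we get $Y\le0$ and $Y'(0)\ge0$. ∎

**Lemma 3.2.** *Assume (B), (U). Put $A=-g_1(e_1,e_1)>0$ and $B=-g_2(e_1,e_1)>0$, and let $\lambda$ be the positive zero of $\chi(z)=z^2-cz-A-Be^{-zh}$. Every admissible solution satisfies*
$$\psi-e_1\sim y_0e^{\lambda t},\qquad \psi'\sim\lambda y_0e^{\lambda t}\qquad(t\to-\infty)$$
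*for some $y_0>0$. Moreover, $\lambda>c$, and $\lambda$ is strictly increasing in $c$ and strictly decreasing in $h$.*

*Proof.* The last assertions are immediate. The function $x=\psi-e_1$ satisfies
$$x''-cx'-Ax-Bx(t-h)=N,\qquad N=O(x^{1+\gamma}).$$
Near $-\infty$ we have $x''\ge Ax/2$, so $x$ decays exponentially. Using a factorization of the type in [6, Section 2], set $y=e^{-\lambda t}x$ and
$$W=y'+(2\lambda-c)y+Be^{-\lambda h}\int_{t-h}^ty(s)\,ds.$$
Then $W'=e^{-\lambda t}N$. Since $x'>0$, we have $W\ge(\lambda-c)y>0$. Hence $W'/W=O(x^\gamma)$, so $W$ has a finite positive limit at $-\infty$ and $y$ is bounded.

Regard the definition of $W$ as a linear equation for $y$. Its characteristic function is $\chi(\lambda+\mu)/\mu$. This has no zeros with $\operatorname{Re}\mu\ge0$, because $\chi'(\lambda)>0$ and
$$|z^2-cz-A|>Be^{-\lambda h}\ge|Be^{-zh}|\qquad(\operatorname{Re}z\ge\lambda,\ z\ne\lambda).$$
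The homogeneous equation is therefore exponentially stable [5]. Variation of constants gives $y\to W(-\infty)/\chi'(\lambda)$ and $y'\to0$. ∎

*Proof of Proposition 1.1.* Let $m=(e_1+e_2)/2$. Solve (2) with the constant initial function $e_1+1/n$ and zero initial slope. By (6), the solution increases to the level $m$, in a time which tends to infinity with $n$. Translate it so that this level is reached at $t=0$. The slopes are bounded, since $\frac12(p^2)'\le cp+\sup|g|$. A subsequence therefore converges to an admissible solution.

Under (U\*), uniqueness follows from Lemma 3.1. Under (U), translate two admissible solutions so that they have the same $y_0$. For $\varepsilon>0$, the difference $Z(t)=\psi_1(t+\varepsilon)-\psi_2(t)$ has $Z>0$ and $Z'>0$ near $-\infty$. These inequalities persist while the solutions stay in a fixed neighbourhood of $e_1$ where $g_1,g_2<0$, because there $Z''-cZ'>0$. Letting $\varepsilon\to0$ and exchanging the solutions gives $\psi_1=\psi_2$.

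Uniqueness and compactness show that $\psi$, normalized by $\psi(0)=m$, depends continuously on $(c,h)$ in $C^2_{\rm loc}$. Convexity below $e_2$ gives $M>e_2$. If $T=\infty$, then $M$ is a zero of $g(u,u)$ and $\psi'(+\infty)=0$, so $(c,h)\in\Sigma$.

(i) Suppose $\psi'(T)=\psi''(T)=0$, so that $G(T)=0$. For $h=0$ this would make $\psi$ constant. For $h>0$ we must have
$$0\le\psi'''(T)=-g_2(M,\xi(T))\,\xi'(T),$$
so $g_2(M,\xi(T))\le0$. Under (U) this means $\xi(T)\le\kappa$, whence $G(T)<0$. Under (U\*) it means $\kappa\le\xi(T)<M$, whence $G(T)>g(M,M)\ge0$. Both are contradictions.

(ii) Openness follows from (i) and continuous dependence. By (3) and (6), $p(e_2)\ge c(e_2-e_1)$. If $c^2(e_2-e_1)>\sup|g|$, then $p$ keeps increasing beyond $e_2$, so $(c,h)\in\Omega_+$. For $c=h=0$ we have $p^2=-2\int_{e_1}^ug(s,s)\,ds$, which under (I) vanishes before $u=e_3$.

(iii) A monotone wavefront is admissible, and by (i) it has $T=\infty$. The converse was shown above. Under (U), a point of $\Sigma$ with $T<\infty$ would have $\psi''(T)=-g(e_3,\xi(T))\ge0$, contrary to (i). ∎

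**Lemma 3.3.** *Under (D), $\Omega_+$ contains a strip $\{h\ge\bar h\}$. Hence $\Sigma$ is compact.*

*Proof.* By (3) and (6), $p(m)$ has a positive lower bound $\underline p$ independent of $(c,h)$. By (D), $g(u,v)\le0$ whenever $e_1<v<e_2$ and $v\le u\le e_3$. So if $\psi(0)=m$, the arc is convex for $t\le h$. It reaches $e_3$ with positive slope once $h\underline p>e_3-e_1$. ∎

## 4. Comparison of arcs under assumption (U)

In this section (B), (U) and (D) are assumed.

**Lemma 4.1.** *If $h_1>h_2$ and $(c,h_2)\notin\Omega_-$, then $(c,h_1)\in\Omega_+$.*

*Proof.* Put $\delta=h_1-h_2$ and $P_i=\psi_i'-c\psi_i$. Then
$$P_i'=-G_i,\qquad Y'=cY+P_1-P_2.$$
Suppose, to the contrary, that $\psi_1'(T_1)=0$. Then $G_1$, which is negative near $-\infty$, has a first zero $t_1<T_1$. Put $\bar u=\psi_1(t_1)$, and note that $\xi_1(t_1)>\kappa$.

If $t\le t_1$, $Y(t)\ge0$ and $g(\cdot,\xi_1(t))\le g(\cdot,\xi_2(t))$, then (D) gives
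$$G_2\ge g^-(\psi_2,\xi_1)\ge g^-(\psi_1,\xi_1)=G_1.$$
So, however the arcs are translated, the following rule holds.

(∗) *The inequalities $Y>0$, $P_1>P_2$ persist forward in time as long as $t\le t_1$ and $g(\cdot,\xi_1(t))\le g(\cdot,\xi_2(t))$.*

By Lemma 3.2, both inequalities hold near $-\infty$, and $p_1<p_2$ near $e_1$.

*Step 1: $p_1(u)<p_2(u)$ whenever $u\le\bar u$ and $v_2(u)\le\kappa$.* Suppose equality first occurs at such a level $u$. Translate the arcs so that $\xi_1(0)=\xi_2(0)=v_2(u)$. Then $t_1>0$, and $\xi_2<\xi_1\le\kappa$ for $t<0$. By (∗), $\psi_1(0)>\psi_2(0)=u$, so $v_1(u)<v_2(u)\le\kappa$. Now (3) gives $(p_1^2-p_2^2)'(u)<0$, which is impossible at a first point of equality.

*Step 2.* Let $\Theta=\theta_1-\theta_2$, and let $w$ be a minimum point of $\Theta$ on $[\kappa,\bar u]$. Translate $\psi_2$ so that $\Theta(w)=-\delta$. Then
$$\xi_2(t)\ge\xi_1(t)\quad\text{whenever }\xi_1(t)\in[\kappa,\bar u]. \tag{7}$$
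We claim that
$$\Theta(\bar u)<0,\qquad p_1(\bar u)\ge p_2(\bar u). \tag{8}$$
This is clear if $w=\bar u$, since $\Theta'=1/p_1-1/p_2$. In the other cases we choose a starting time $s$ as follows.

If $w=\kappa$, then $\xi_1$ and $\xi_2$ reach $\kappa$ simultaneously. Before that time, $\xi_2<\xi_1<\kappa$ by Step 1. We take $s$ near $-\infty$.

If $\kappa<w<\bar u$, then $p_1(w)=p_2(w)$. By Step 1, $w$ exceeds the level $u_2$ defined by $v_2(u_2)=\kappa$, and
$$\theta_1(w)-\theta_1(\kappa)\ge\theta_2(u_2)-\theta_2(\kappa)=h_2.$$
We take $s=\theta_2(w)=\theta_1(w)+\delta$. Then $\xi_1(\min(s,t_1))\ge\kappa$.

In both cases,
$$\psi_2(s)<\psi_1(\min(s,t_1)),\qquad P_2(s)<P_1(\min(s,t_1)).$$
In the second case this holds because $\psi_1$ and $P_1$ increase on $[\theta_1(w),t_1]$. If $s<t_1$, then (7) allows us to apply (∗) on $[s,t_1]$. Hence at $s'=\max(s,t_1)$ we have $\psi_2(s')<\bar u$ and $P_2(s')<P_1(t_1)$. In particular, $\Theta(\bar u)<0$.

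From $s'$ until $\psi_2$ reaches $\bar u$, we have $\xi_2\ge\xi_1(t_1)>\kappa$ by (7). Therefore
$$G_2\ge g^-(\psi_2,\xi_1(t_1))\ge g^-(\bar u,\xi_1(t_1))=0.$$
So $P_2$ does not increase, and $p_2(\bar u)<p_1(\bar u)$. This proves (8).

*Step 3.* Suppose that $p_1\ge p_2$ on $[\bar u,u]$. Then $\Theta$ is non-increasing there, and (8) gives $\Theta(u)-\Theta(y)<\delta$ for all $y\in[\kappa,u]$. Taking $y=v_1(u)>\kappa$, we obtain $\theta_2(u)-\theta_2(y)>h_2$. This means $v_2(u)>v_1(u)>\kappa$, and so $(p_1^2-p_2^2)'(u)>0$ by (3).

Thus $p_1^2-p_2^2$ is non-negative and strictly increasing on $[\bar u,M_1)$. This contradicts $\psi_1'(T_1)=0$. ∎

**Lemma 4.2.** *Assume (4). If $c_1>c_2$ and $(c_2,h)\notin\Omega_-$, then $(c_1,h)\in\Omega_+$.*

*Proof.* Put $\omega^2=\min_\Delta|g_1|$ and $\beta=\max_\Delta|g_2|$. By (D), $g_1\le-\omega^2$ on $\Delta$. Increasing $c$ in small steps, we may assume that $\varepsilon=c_1-c_2$ satisfies $\beta<e\omega(\omega-\varepsilon)$.

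While $\xi_1\le\kappa$, differentiation of (2) gives $\psi_1'''\ge\omega^2\psi_1'$. Integrating from $-\infty$, we get $\psi_1''\ge\omega\psi_1'$ and $p_1(u)\ge\omega(u-e_1)$ in this range.

By Lemma 3.2, $p_1>p_2$ near $e_1$. It suffices to show that $(p_1^2-p_2^2)'(u)>0$ whenever $p_1>p_2$ on $(e_1,u)$. In that situation $v_1\le v_2$ on $(e_1,u]$, and the assertion follows from (3) if $v_1(u)\ge\kappa$.

Let $v_1(u)<\kappa$. Put $w=\min(v_2(u),\kappa)$, and let $u'\le u$ satisfy $v_2(u')=w$. For $s\in(e_1,u']$ we have $g(s,v_2)\le g(s,v_1)<0$. Hence $(p_1-p_2)'\le\varepsilon$, and
$$p_1-p_2\le\varepsilon(s-e_1)\le\varepsilon p_1/\omega.$$
It follows that $\theta_1(u)-\theta_1(w)\ge(1-\varepsilon/\omega)h$. Therefore
$$w-v_1(u)=\int_{\theta_1(u)-h}^{\theta_1(w)}\psi_1'(t)\,dt\le\frac{\varepsilon h}{\omega}\,e^{-(\omega-\varepsilon)h}p_1(u)\le\frac{\varepsilon p_1(u)}{e\omega(\omega-\varepsilon)}.$$
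Since $g(u,v_2(u))\ge g(u,w)$, equation (3) yields
$$\tfrac12(p_1^2-p_2^2)'(u)\ge\varepsilon p_1(u)-\beta\big(w-v_1(u)\big)>0.\qquad∎$$

## 5. Comparison of arcs under assumption (U\*)

In this section (B) and (U\*) are assumed.

**Lemma 5.1.** *Let $(c_1,h_1)\ge(c_2,h_2)$ be distinct. On the interval $\{u<M_2:\ v_2(u)\le\kappa\}$, the function $p_1^2-p_2^2$ is defined, positive and increasing.*

*Proof.* If $p_1\ge p_2$ on $(e_1,u]$, then $v_1(u)\le v_2(u)$, with strict inequality when $h_1>h_2$. If also $v_2(u)\le\kappa$, then (3) gives $(p_1^2-p_2^2)'(u)>0$. Lemma 3.1 starts the argument. ∎

**Lemma 5.2.** *Assume (D). If $(c_1,h_1)\ge(c_2,h_2)$ are distinct and $(c_2,h_2)\notin\Omega_-$, then $(c_1,h_1)\in\Omega_+$.*

*Proof.* If $v_2\le\kappa$ along the whole second arc, Lemma 5.1 gives the result. Otherwise $v_2(u_2)=\kappa$ for some $u_2<e_3$. Then $p_1>p_2$ on $(e_1,u_2]$, and $M_1>u_2$.

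Normalize the arcs by $\xi_1(0)=\xi_2(0)=\kappa$. Then $\psi_2(0)=u_2$ and $\theta_1(u_2)\le0$. Also $\xi_1<\xi_2$ for $t<0$, and $\xi_1>\xi_2$ for small $t>0$.

Put $T=\min(T_1,T_2)$. Let $t^*$ be the first zero of $\xi_1-\xi_2$ in $(0,T)$, or $t^*=T$ if there is none. By unimodality,
$$g(\cdot,\xi_1(t))\le g(\cdot,\xi_2(t)),\qquad t\le t^*.$$
Set $P_i=\psi_i'-c_2\psi_i$, so that
$$P_1'\ge-G_1,\qquad P_2'=-G_2,\qquad Y'=c_2Y+P_1-P_2.$$
If $t\le t^*$, $Y(t)\ge0$ and $G_2(t)\ge0$, then (D) gives $G_1\le g^+(\psi_1,\xi_2)\le G_2$. Thus the following rule holds.

(∗∗) *Suppose $Y\ge0$ and $P_1>P_2$ at some time. As long as $t\le t^*$ and $G_2\ge0$, the difference $P_1-P_2$ does not decrease, and $Y'\ge P_1-P_2$.*

Note that $G_2\ge g(\psi_2,\psi_2)>0$ on $[0,T_2)$.

*Claim. If $s\le t\le t^*$ are finite and $\psi_1(s)\ge\psi_2(t)$, then $P_1(s)>P_2(t)$.*

Let $t_0$ be the largest $r\le\min(t,0)$ with $G_2(r)\le0$. It exists by (6). Then $t_0<0$, and $G_2\ge0$ on $(t_0,t]$, so $P_2$ is non-increasing on $[t_0,t]$.

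Define $s_0\le s$ by $\psi_1(s_0)=\psi_2(t_0)$. This level is below $u_2$, so $P_1(s_0)>P_2(t_0)$. For $s_0\le r\le\min(s,t_0)$ we have $\xi_1(r)\le\xi_2(t_0)\le\kappa$. Hence (D) gives
$$G_1(r)\le g^+(\psi_1(r),\xi_2(t_0))\le g^+(\psi_2(t_0),\xi_2(t_0))=0.$$
If $s\le t_0$, it follows that $P_1(s)\ge P_1(s_0)>P_2(t_0)\ge P_2(t)$, as claimed.

If $s>t_0$, there is $r_0\in[t_0,s]$ with $Y(r_0)\ge0$ and $P_1(r_0)>P_2(r_0)$. When $s_0\le t_0$, we take $r_0=t_0$ by the preceding estimate. When $s_0>t_0$, we have $Y(t_0)<0\le Y(s)$, and we take the first zero $r_0$ of $Y$ after $t_0$. Since $\theta_1(u_2)\le0$, this zero satisfies $r_0\le0$. The common level is then at most $u_2$, so $P_1(r_0)>P_2(r_0)$.

Now (∗∗) gives $P_1(s)>P_2(s)\ge P_2(t)$. The claim is proved.

If $t^*<T$, apply the claim with $s=t^*-h_1$ and $t=t^*-h_2$. It gives $\xi_1'(t^*)>\xi_2'(t^*)$, which is impossible at the first zero. Hence $t^*=T$.

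If $T\le0$, then $T=T_1$ and $Y(T)>0$. The claim with $s=t=T$ gives $\psi_1'(T_1)>0$.

If $T>0$, the claim with $s=t=0$ and (∗∗) show that $Y'$ has a positive lower bound on $[0,T)$. Hence $T<\infty$ and $Y(T)>0$. Since $M_2=e_3$, this forces $T=T_1<T_2$. Finally, $\psi_1'(T_1)>\psi_2'(T_1)>0$. ∎

The next lemma links monotonicity to real characteristic roots, as in [4, 12]. It requires only the ordinary form of sub-tangency.

**Lemma 5.3.** *Let $(c,h)\in\Sigma$ with $c>0$.*

*(a) If (5) holds with $b<0$, and $z^2-cz+a+be^{-zh}$ has a zero $\lambda<0$, then $T=\infty$.*

*(b) If $T=\infty$, then $\chi_*(z)=z^2-cz+a_*+b_*e^{-zh}$ has a negative zero.*

*Proof.* Both statements are clear for $h=0$. Let $h>0$ and $x=e_3-\psi$.

(a) Suppose $T<\infty$, so that $x(T)=x'(T)=0$. By (5), $x''-cx'+ax+bx(t-h)\le0$ for $t\le T$. Multiplying by $e^{-\lambda t}$ and integrating over $(-\infty,T]$, we obtain
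$$-be^{-\lambda h}\int_{T-h}^Te^{-\lambda t}x(t)\,dt\le0,$$
which is false.

(b) We have $x''-cx'=\alpha(t)x+\beta(t)x(t-h)$, where $\alpha\to|a_*|$ and $\beta\to|b_*|$ at $+\infty$. For large $t$,
$$-x'(t)=\int_t^\infty e^{c(t-s)}\big(\alpha(s)x(s)+\beta(s)x(s-h)\big)\,ds\ge Cx(t-3h/4).$$
Integration over $[t,t+h/4]$ gives $x(t)\ge C'x(t-h/2)$ with $C'>0$. So the positive function $\rho=-x'/x$ has a finite lower limit $\mu$ at $+\infty$. It satisfies
$$\rho'=\rho^2+c\rho-\alpha-\beta\exp\int_{t-h}^t\rho(s)\,ds.$$
Choose $t_n\to\infty$ with $\rho(t_n)\to\mu$ and $\rho'(t_n)\to0$. In the limit, $\chi_*(-\mu)\ge0$. Since $\chi_*(0)<0$, there is a negative zero. ∎

## 6. Proofs of Theorems 1.2, 1.3 and 2.1

### 6.1. Monotone wavefronts

We first show that (I) and (D) exclude monotone wavefronts with $c\le0$. Such a wave would give a point of $\Sigma$ for the reflected nonlinearity $\hat g$, whose integral is negative. For $\hat g$ and $h=0$, equation (3) gives
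$$p^2\ge-2\int_{e_1}^u\hat g(s,s)\,ds>0,\qquad e_1<u\le e_3.$$
So the whole axis $h=0$ lies in $\Omega_+$. By Lemma 4.1 or Lemma 5.2, $\Omega_+=\mathbb R_+^2$, a contradiction.

Next, under (I), each ray $h=\tau c$ starts in $\Omega_-$ and ends in $\Omega_+$. It therefore meets $\Sigma$ at a point with $c>0$.

*Proof of Theorem 1.2.* Existence follows from the last remark and Proposition 1.1(iii).

Assume (D). By the classical phase plane analysis [3], the point $(c,0)$ lies in $\Omega_-$, $\Sigma$ or $\Omega_+$ according as $c<c_0$, $c=c_0$ or $c>c_0$. By Lemmas 3.3 and 4.1, a line $c=\text{const}$ meets $\Sigma$ exactly once if $0\le c\le c_0$, and not at all if $c>c_0$.

Thus $\Sigma$ is the graph of a function $h=\mathcal H(c)$ on $[0,c_0]$, with $\mathcal H(c_0)=0$ and $\mathcal H>0$ elsewhere. The graph is compact, so $\mathcal H$ is continuous. We set $\mathcal T(c)=\mathcal H(c)/c$.

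Under (4), Lemmas 4.1 and 4.2 show that no two distinct points of $\Sigma$ are ordered. Hence $\mathcal H$ and $\mathcal T$ are strictly decreasing. ∎

*Proof of Theorem 1.3.* By Lemma 5.2, no two distinct points of $\Sigma$ are ordered. Each ray $h=\tau c$ therefore meets $\Sigma$ at exactly one point, which we denote by $(c(\tau),\tau c(\tau))$. For the same reason, $c(\tau)$ is strictly decreasing and $\tau c(\tau)$ is strictly increasing. Compactness of $\Sigma$ gives the continuity of $c(\tau)$ and the boundedness of $\tau c(\tau)$. Proposition 1.1(iii) now yields (a).

For $\mu>0$, the quantity
$$\mu^2+c(\tau)\mu+a+be^{\mu\tau c(\tau)}$$
is continuous and strictly decreasing in $\tau$. It is negative at $\mu=0$. At $\tau=0$ it is positive for large $\mu$, while for $\tau>0$ it tends to $-\infty$ as $\mu\to\infty$, locally uniformly in $\tau$. This proves (b).

By Proposition 1.1(i) and continuous dependence, the points of $\Sigma$ with $T<\infty$ form a relatively open set. So $\mathcal M$ is closed. The inclusions in (c) follow from Lemma 5.3. ∎

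### 6.2. Non-monotone waves of the Mackey–Glass type model

Assume the hypotheses of Theorem 2.1. Then $f\ge e_2$ on $[e_2,f(\kappa)]$, with equality only at $e_2$. Together with $\mathfrak I>0$ and the sign pattern of $f(u)-u$, this is the assumption of [1, Theorem 2.3], after rescaling to $e_3=1$. For each $\tau>0$, that theorem provides $c>0$ and a bounded positive profile with $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>e_2$.

Now let $c,h>0$, and let $\phi$ be any bounded, non-negative, non-constant solution of (2) with $\phi(-\infty)=0$. Put $F(t)=f(\phi(t-h))$. The maximum principle gives $\phi\le f(\kappa)$.

On a left half-line where $\phi<e_2$, a positive interior global maximum would give $\phi\le F\le f(\phi)<\phi$. So $\phi$ is non-decreasing near $-\infty$, and it is the solution of Proposition 1.1.

Define $\Phi(u)=\int_0^u(f(s)-s)\,ds$ and
$$I(t)=c\big(\phi(t)-e_2\big)+\int_{t-h}^t\big(f(\phi(s))-e_2\big)\,ds,\qquad H=\phi'-I.$$
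The function $H$ satisfies an equation without delay:
$$H'=\phi-f(\phi),\qquad \big(\tfrac12H^2+\Phi(\phi)\big)'=\big(f(\phi)-\phi\big)I. \tag{9}$$
We shall also use
$$\big(\tfrac12\phi'^2+\Phi(\phi)\big)'=c\phi'^2+\phi'\big(f(\phi)-F\big). \tag{10}$$

**Lemma 6.1.** *We have $M>\kappa$, and $\phi$ never falls below $\kappa$ after reaching it.*

*Proof.* Put $k=\min(\kappa,M)$, and normalize the arc by $\phi(0)=k$. If the lemma fails, then by Proposition 1.1(i),
$$L=\inf\{t\ge0:\phi(t)<k\}<\infty.$$
Let $t_a$ be the first time at which $\phi(t_a-h)=e_2$. Up to this time $\phi$ is increasing and convex, so $t_a<L$.

*Step 1: the descent.* We have $F\ge k$ on $[L,L+h]$. For $t\ge h$ this follows from $\phi(t-h)\in[k,f(\kappa)]$ and $f(f(\kappa))\ge\kappa$. For $t<h$, let $t'\in[0,L]$ be the first critical point of $\phi$. Since $F$ increases on $(-\infty,h]$, we get $F(t)\ge F(t')\ge\phi(t')\ge k$.

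Consequently $\phi$ is concave and strictly decreasing on $[L,L+h]$. It remains so while $\phi(t-h)\ge e_2$, because then $F\ge\phi(t-h)>\phi(t)$. Let $t_f>L$ be the time at which it reaches $e_2$.

After $t_f+h$, and as long as $\phi'<0$, we have $F\ge f(\phi)$. So the energy in (10) does not decrease. Since $\phi\ge0$, the slope eventually vanishes or approaches zero, at levels in $[0,e_2]$, where $\Phi\le0$. Hence
$$\phi'(t_f+h)^2\le-2\Phi(\phi(t_f+h))\le-2\Phi(e_2).$$
We have $I\ge0$ on $[t_a,t_f]$. Integrating (2) over $[t_f,t_f+h]$, we also find
$$0<-H(t_f)=-\phi'(t_f)+\int_{t_f}^{t_f+h}(F-e_2)\,dt\le-\phi'(t_f+h).$$
Thus $\frac12H^2+\Phi(\phi)\le0$ at $t_f$. Applying (9) on $[L,t_f]$, we obtain
$$H(L)^2\le-2\Phi(k). \tag{11}$$

*Step 2: the ascent.* For $t\le0$, identity (10) gives $\phi'^2>-2\Phi(\phi)$. By (11), $\phi'(0)>0$. Hence $k=\kappa<M$ and $L>0$.

Also $\Phi(\kappa)\le0$, so $p_0=\sqrt{-2\Phi}$ is positive on $(0,\kappa)$, and $p>p_0$ on $(0,\kappa]$. At the level $e_2$ of the arc we have $H\ge p>p_0$. For $e_2\le u<\kappa$,
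$$\frac{dH}{du}=\frac{u-f(u)}{p}\ge\frac{u-f(u)}{p_0}=p_0'.$$
So $H(0)>p_0(\kappa)$. Together with (11), this gives
$$\eta:=\min\{H(0),\phi'(0)\}+H(L)>0.$$

*Step 3: reflection.* Let $\tilde\phi(t)=\phi(L-t)$, $Z=\phi-\tilde\phi$ and $\ell=\min(L/2,L-t_a)>0$. For $0\le t\le\ell$,
$$\phi'(L-t)\ge H(L-t)=H(L)+\int_0^t\big(f(\tilde\phi)-\tilde\phi\big)\,ds,$$
$$\phi'(t)\ge\min\{H(0),\phi'(0)\}+\int_0^t\big(\phi-f(\phi)\big)\,ds.$$
The second inequality follows from $I\ge0$ if $t\ge t_a$. If $t<t_a$, it follows from $\phi''\ge\phi-e_2\ge\phi-f(\phi)$ on $[0,t]$. Adding the two, we get
$$Z'(t)\ge\eta+\int_0^t\big(Z+f(\tilde\phi)-f(\phi)\big)\,ds.$$
Since $Z(0)=0$ and $f$ decreases on $[\kappa,\infty)$, it follows that $Z(\ell)>0$. But $Z(L/2)=0$. And if $L-t_a<L/2$, then $Z(L-t_a)=\phi(L-t_a)-\phi(t_a)<0$. This is a contradiction. ∎

*Proof of Theorem 2.1.* Suppose that $\phi_1,\phi_2$ are two solutions as above, with distinct parameters $(c_1,h_1)\ge(c_2,h_2)$. By Lemmas 5.1 and 6.1, $p_1>p_2$ on $(0,\kappa]$.

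Compare $H_1$ and $H_2$ at equal levels of the arcs. At the level $e_2$ we have $H_1>H_2$, because $\phi_1$ is steeper, $h_1\ge h_2$, and $e_2-f$ is non-negative and decreasing on $[0,e_2]$. On $[e_2,\kappa]$,
$$\frac{d(H_1-H_2)}{du}=\big(f(u)-u\big)\Big(\frac1{p_2}-\frac1{p_1}\Big)\ge0.$$
Normalize by $\phi_1(0)=\phi_2(0)=\kappa$ and put $Y=\phi_1-\phi_2$. Then $Y<0$ for $t<0$, $Y'(0)>0$, and $\eta:=H_1(0)-H_2(0)>0$.

Suppose that $Y\ge0$ on $[0,t]$. We show that $Y'(t)\ge\min\{Y'(0),\eta\}$.

First let $t\le h_2$ or $\phi_1(t-h_1)\le e_2$. Then $F_1\le F_2$ on $[0,t]$. For $s\le h_2$ this follows from $\phi_1(s-h_1)\le\phi_2(s-h_2)\le\kappa$. For $s>h_2$ it follows from $F_1\le e_2\le F_2$. Integrating (2), we obtain
$$Y'(t)=Y'(0)+c_1(\phi_1(t)-\kappa)-c_2(\phi_2(t)-\kappa)+\int_0^t(Y+F_2-F_1)\,ds\ge Y'(0).$$

In the remaining case, $t>h_2$ and $f(\phi_1)\ge e_2$ on $[t-h_1,t-h_2]$. Hence
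$$I_1(t)-I_2(t)\ge\int_{t-h_2}^t\big(f(\phi_1)-f(\phi_2)\big)\,ds.$$
By (9), and because $\phi_1\ge\phi_2\ge\kappa$ on $[0,t]$,
$$Y'(t)\ge\eta+\int_0^tY\,ds+\int_0^{t-h_2}\big(f(\phi_2)-f(\phi_1)\big)\,ds\ge\eta.$$

Thus $Y$ is unbounded, a contradiction. So the parameters of two waves are never distinct and ordered. For a fixed $\tau$, this gives uniqueness of the speed, and Proposition 1.1 gives uniqueness of the profile. For $\tau_1<\tau_2$ it gives
$$1<\frac{c(\tau_1)}{c(\tau_2)}<\frac{\tau_2}{\tau_1},$$
which proves strict monotonicity and continuity. ∎
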